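# A short proof of the diffusion-wave asymptotics for the strongly damped wave equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Ikehata's theorem on the asymptotic profile of solutions of $u_{tt}-\Delta u-\Delta u_t=0$ by one application of the energy inequality for a damped oscillator. The proof treats all frequencies at once. It uses no solution formula, no asymptotic expansion and no previously known decay estimate. The same inequality also gives a sharper form of the theorem, with the optimal exponential rate.

## 1. The theorem and earlier proofs

Let $n\ge1$, and let $u\in C([0,\infty);H^1)\cap C^1([0,\infty);L^2)$ be the weak solution of

$$
u_{tt}-\Delta u-\Delta u_t=0\quad\text{in }(0,\infty)\times\mathbb R^n,\qquad u(0)=u_0\in H^1,\quad u_t(0)=u_1\in L^2 .
$$

Write $\|\cdot\|_p$ for the $L^p(\mathbb R^n)$ norm, and $\|f\|_{1,1}=\int(1+|x|)|f|\,dx$ for the norm of $L^{1,1}$. As in the proof in [4], we use $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$, so that $\|\hat f\|_2=(2\pi)^{n/2}\|f\|_2$. For integrable data put

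$$
P_j=\int u_j\,dx,\qquad S(t,\xi)=e^{-t|\xi|^2/2}\,\frac{\sin (t|\xi|)}{|\xi|},\qquad V=P_1S+P_0\,e^{-t|\xi|^2/2}\cos (t|\xi|).
$$

**Theorem (Ikehata [4, Theorem 1.1]).** *There are constants $C,\alpha>0$ such that, if also $u_0,u_1\in L^{1,1}$, then for all $t>0$*

$$
\begin{aligned}
\|\hat u(t)-V(t)\|_2^2\le{}& C\big(\|u_0\|_1^2+\|u_1\|_1^2\big)t^{-n/2}+C\|u_1\|_{1,1}^2\,t^{-n/2}\\
&+C\|u_0\|_{1,1}^2\,t^{-n/2-1}+Ce^{-\alpha t}\big(\|u_0\|_2^2+\|u_1\|_2^2\big).
\end{aligned}\tag{1}
$$

### Earlier work

Ikehata, Todorova and Yordanov [6] found the profile, with $\hat u_j$ in place of $P_j$, for an abstract equation in Hilbert space. They used spectral analysis and the energy method in Fourier space. (I follow the accounts of their work in [2, 4].)

Ikehata's proof of (1) splits frequency space. At low frequencies it solves the equation by characteristic roots, applies the mean value theorem three times, and estimates six remainder terms. At high frequencies it quotes a decay estimate of Ikehata and Natsume [5, Lemma 2.4].

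The most streamlined treatment I know is that of Michihisa [7, Lemmas 4.1 and 4.2]. He applies Taylor's theorem, in an auxiliary variable, to the explicit solution on $|\xi|\le1$, and obtains expansions of every order. He also shows that the rate $t^{-n/2}$ in (1) is optimal and requires no moment of $u_0$ [7, (3.7) and (3.8)]. This route still needs the solution formula, its expansion, and a separate argument for $|\xi|>1$.

Barrera and Volkmer [1] obtain expansions of the $L^2$ norm of the solution. Chen and Ikehata [2] treat general strong damping, using three frequency zones, asymptotic expansions and a Lyapunov functional with cross terms.

### What is new

The main contribution is the proof, in Section 2, of the following explicit form of (1).

**Theorem 1.** *If $u_0\in H^1\cap L^1$ and $u_1\in L^2\cap L^{1,1}$, then for all $t>0$*

$$
\|\hat u(t)-V(t)\|_2\le 3\Big(\frac{2\pi}{t}\Big)^{n/4}\big(\|u_0\|_1+\|u_1\|_{1,1}\big)+2(2\pi)^{n/2}e^{-3t/4}\big(\|u_0\|_2+\|u_1\|_2\big).
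$$

Squaring gives (1) in full, with $\alpha=3/2$.

The idea is that the profile solves the Fourier-transformed equation up to $-|\xi|^4/4$ times itself. One exponentially weighted energy inequality controls the effect of this residual at every frequency. It replaces both the low-frequency expansion and the high-frequency decay lemma.

The tools are classical: an exponential change of unknown and the energy inequality for an oscillator. The use of a first moment to replace $\hat u_1$ by $P_1$ follows Ikehata [3, 4].

Section 3 is not needed for (1). It shows that the first term on the right of (1) can be deleted, and that the best value of $\alpha$ is $2$.

## 2. The proof

Fix $\xi\ne0$, put $r=|\xi|$, and let

$$
Ly=y''+r^2y'+r^2y,
$$

where primes denote $t$-derivatives. The Fourier transform of the Cauchy problem is

$$
L\hat u=0,\qquad \hat u(0)=\hat u_0,\qquad \hat u'(0)=\hat u_1 .
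$$

On each ball $B$ of frequencies this is a linear ODE in $L^2(B)$ with bounded coefficients. We may therefore take $\hat u(\cdot,\xi)$ to be its classical solution for each $\xi$.

The functions $v=S$ and $v=V$ satisfy $(\partial_t+r^2/2)^2v+r^2v=0$. Expanding the square gives

$$
Lv=-\tfrac14r^4v. \tag{2}
$$

Also, for $f\in L^{1,1}$, the inequality $|e^{i\theta}-1|\le|\theta|$ gives

$$
|\hat f(\xi)-\hat f(0)|\le r\,\big\||x|f\big\|_1. \tag{3}
$$

**Lemma.** *Let $0<\rho\le\min\{r^2/2,\,1\}$ and $\omega=\sqrt{\rho^2+(1-\rho)r^2}$. Every $y\in C^2([0,\infty);\mathbb C)$ satisfies*

$$
e^{\rho t}|y(t)|\le 2|y(0)|+\frac1\omega\Big(|y'(0)|+\int_0^te^{\rho s}|Ly(s)|\,ds\Big).
$$

*Proof.* Put $z=e^{\rho t}y$ and $f=e^{\rho t}Ly$. Then

$$
z''+(r^2-2\rho)z'+\omega^2z=f .
$$

Since $r^2-2\rho\ge0$, the energy $E=|z'|^2+\omega^2|z|^2$ satisfies $E'\le2|f||z'|\le2|f|\sqrt E$. Thus $(\sqrt{E+\varepsilon})'\le|f|$ for every $\varepsilon>0$. Integrating and letting $\varepsilon\to0$, we get

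$$
\omega|z(t)|\le\sqrt{E(0)}+\int_0^t|f|\,ds .
$$

Finally, $\sqrt{E(0)}\le|y'(0)|+(\rho+\omega)|y(0)|$ and $\rho\le\omega$. ∎

**Proof of Theorem 1.** Apply the lemma with

$$
y=\hat u-\hat u_1S,\qquad \rho=\tfrac14\min\{r^2,3\}.
$$

Here $y(0)=\hat u_0$ and $y'(0)=0$. Since $\rho\le3/4$, we have $\omega\ge r/2$. Since $\rho\le r^2/4$ and $|S|\le e^{-tr^2/2}/r$, identity (2) gives

$$
\int_0^te^{\rho s}|Ly|\,ds\le\frac{r^3}{4}|\hat u_1|\int_0^\infty e^{-sr^2/4}\,ds=r|\hat u_1| .
$$

Hence, at every nonzero frequency,

$$
|\hat u-\hat u_1S|\le2e^{-\rho t}\big(|\hat u_0|+|\hat u_1|\big). \tag{4}
$$

By (3),

$$
|\hat u_1S-V|\le|\hat u_1-P_1||S|+|P_0|e^{-tr^2/2}\le e^{-tr^2/2}\big(\big\||x|u_1\big\|_1+\|u_0\|_1\big). \tag{5}
$$

Add (4) and (5), using $e^{-\rho t}\le e^{-tr^2/4}+e^{-3t/4}$ and $|\hat u_j|\le\|u_j\|_1$:

$$
|\hat u-V|\le3e^{-tr^2/4}\big(\|u_0\|_1+\|u_1\|_{1,1}\big)+2e^{-3t/4}\big(|\hat u_0|+|\hat u_1|\big).
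$$

Take $L^2$ norms in $\xi$. The theorem follows from $\|e^{-t|\xi|^2/4}\|_2=(2\pi/t)^{n/4}$ and Plancherel's theorem. ∎

This completes the proof of Ikehata's theorem.

## 3. A sharper form

In (1), the cosine part of $V$ is no larger than the permitted error, and (5) used this. At low frequencies, [4, Lemma 2.1] gives a better rate for the contribution of $u_0$. Our lemma recovers that rate on all of $\mathbb R^n$ if we take $\rho$ as large as it allows.

**Theorem 2.** *If $u_0\in H^1\cap L^{1,1}$ and $u_1\in L^2\cap L^{1,1}$, then for all $t>0$*

$$
\|\hat u(t)-V(t)\|_2\le2\Big(\frac{2\pi}t\Big)^{n/4}\Big(\sqrt{\frac nt}\,\|u_0\|_{1,1}+\|u_1\|_{1,1}\Big)+(2\pi)^{n/2}e^{-t}\big(2\|u_0\|_2+\|u_1\|_2\big).
$$

*Thus (1) holds with $\alpha=2$ and without its first term. If $\alpha>2$, there is no $C$ for which (1) holds for all data and all $t>0$.*

*Proof.* Put $M=r\|u_0\|_{1,1}+\|u_1\|_{1,1}$.

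Suppose $r^2\le2$. Take $y=\hat u-V$ and $\rho=r^2/2$. Then $\omega^2=r^2-r^4/4$, so $\omega\ge r/2$. We have

$$
y(0)=\hat u_0-P_0,\qquad y'(0)=\hat u_1-P_1+\tfrac12r^2P_0,
$$

and (2) gives $e^{\rho s}|Ly|\le r^3M/4$. By the lemma and (3),

$$
\begin{aligned}
e^{tr^2/2}|y|&\le2r\big\||x|u_0\big\|_1+2\big\||x|u_1\big\|_1+r\|u_0\|_1+\tfrac12tr^2M\\
&\le2M\big(1+\tfrac14tr^2\big)\le2Me^{tr^2/4}.
\end{aligned}
$$

Suppose $r^2>2$. Take $y=\hat u$ and $\rho=1$, so that $\omega=1$. The lemma gives $|\hat u|\le e^{-t}(2|\hat u_0|+|\hat u_1|)$. Also $|V|\le Me^{-tr^2/2}$, because $r>1$.

In both cases,

$$
|\hat u-V|\le2Me^{-tr^2/4}+e^{-t}\big(2|\hat u_0|+|\hat u_1|\big).
$$

Taking $L^2$ norms and using $\big\||\xi|e^{-t|\xi|^2/4}\big\|_2=\sqrt{n/t}\,(2\pi/t)^{n/4}$ proves the estimate.

For the last assertion, choose a Schwartz function $\phi$ with $\|\phi\|_2=1$ and $\hat\phi=0$ on $|\xi|\le2$. For $k\ge1$ take $u_0(x)=k^{n/2}\phi(kx)$ and $u_1=0$. Then $V=0$, $\|u_0\|_2=1$, and $\|u_0\|_{1,1}\to0$ as $k\to\infty$.

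The function $y=\hat u-e^{-t}\hat u_0$ vanishes for $r\le2k$, and satisfies

$$
y(0)=0,\qquad y'(0)=\hat u_0,\qquad Ly=-e^{-t}\hat u_0 .
$$

For $r>2k$, the lemma with $\rho=3/4$ gives $|y|\le10|\hat u_0|/r$. Hence $\|u(t)-e^{-t}u_0\|_2\le5/k$. Letting $k\to\infty$ in (1), with $t$ fixed, yields $(2\pi)^ne^{-2t}\le Ce^{-\alpha t}$. This holds for every $t>0$, so $\alpha\le2$. ∎
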